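\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{Corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[theorem]{Definition}
\newtheorem{Note}[theorem]{Note}
\def\N{\mathcal N}
\def\D{\mathcal D}
\def\Pol{\mathcal P}
\def\E{\mathbb E}

\title{The Onset of Noise in Pad\'e Approximants,\\ and Their Accuracy Beyond It}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Costin, Dunne and Meynig computed the size of the noise in a conformal map approximant, and inferred from it an order at which Pad\'e approximants should break down. We prove such results for the Pad\'e approximants themselves. For a class of functions with branch points we locate the breakdown order up to a bounded error. For one cut we find the limit laws of the orders at which spurious poles are born and of their positions. For an arbitrary series, at every order $N$ and every noise strength, we determine the scatter of the noisy approximant up to a power of $N$. For Markov functions we determine the error itself to this precision and show, under a mild condition on the measure, that no method does better by more than a power of $N$.
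\end{abstract}

\section{Introduction}

Taylor coefficients obtained from a long computation are seldom exact, so it matters how methods of analytic continuation respond to errors in them. Following Costin, Dunne and Meynig \cite{CDM}, we replace $f(\omega)=\sum f_l\omega^l$ by
\begin{equation}
f_\epsilon=f+\N,\qquad \N=\epsilon\sum_{l\ge0}r_l\,\omega^l ,
\end{equation}
with independent random $r_l$. Let $\psi$ map the domain of $f$ onto the unit disk, let $\varphi$ be its inverse, and let $\rho=\min_{|\omega|=1}|\psi(\omega)|$, which is $|z_{\rm inf}|$ in their notation. Their main theorem \cite[Theorem 4.6]{CDM} states that, if this minimum is nondegenerate, the $k$th coefficient $n_k$ of $\N\circ\varphi$ has standard deviation asymptotic to $A\epsilon k^{-1/4}\rho^{-k}$.

From this, from Stahl's theorem \cite{Stahl} and from experiments, they conclude that the Pad\'e approximant $[N,N]_{f_\epsilon}$ breaks down at $N\approx\log\epsilon/(2\log\rho)$ and deteriorates afterwards. That step is not proved: Pad\'e approximation is nonlinear, and Stahl's theorem concerns exact coefficients. They leave optimal extrapolation from noisy coefficients as an open problem. We address two questions.
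\begin{enumerate}
\item \emph{When and how does Pad\'e first feel the noise?} We extend their theorem to degenerate minima, of order $2p$, and correct its constant (Theorem \ref{T:conf}). We then show that Pad\'e breaks down within a bounded number of steps of
\begin{equation}\label{Nstar}
N_*=\frac{\log(1/\epsilon)+\frac1{4p}\log\log(1/\epsilon)}{2\log(1/\rho)}
\end{equation}
(Theorem \ref{T:break}). For one cut we obtain the exact limit laws (Theorem \ref{T:birth}).
\item \emph{How much accuracy is left afterwards?} For any series, order and noise strength, a least squares problem gives the size of the noise in $[N,N]_{f_\epsilon}$ up to a power of $N$ (Theorem \ref{T:all}). For Markov functions the error is a Christoffel function, up to such a power (Theorem \ref{T:markov}). It therefore does not deteriorate at the exponential scale, and it is nearly optimal (Corollary \ref{C:opt}).
\end{enumerate}

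Noise in Pad\'e approximation was first studied for rational functions \cite{Froissart,GP,FP}. Poles for purely random series are considered in \cite{DV}, and \cite{DM} observes a logarithmic breakdown law for multipoint approximants numerically. A standard remedy for noise is to truncate singular values \cite{GGT}. Optimal exponents for continuation from inexact data, attained by regularized linear methods, are found in \cite{DT,Tref,GH}.

Our description of the first spurious poles is a random analogue of the ``birth of a cut'' in matrix models \cite{Eynard,BL}. There too zeros arrive one at a time, and the orthogonal polynomials acquire Blaschke factors. We also use an observation of Rump on Hankel matrices \cite{Rump} and the Ohsawa--Takegoshi theorem \cite{OT}.

Section 2 illustrates the results on a model function. Section 3 collects what we need about exact coefficients. Section 4 contains the general theory, Section 5 applies it to extrapolation, and Section 6 states what remains open.

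\section{Pad\'e Breakdown for a Model Function}

Take $f=(1+\omega)^\alpha$ with $0<|\alpha|<1$, and $r_l$ uniform on $[-1,1]$. Then
\begin{equation}\label{onecut}
z=\psi(\omega)=\frac{\sqrt{1+\omega}-1}{\sqrt{1+\omega}+1},\qquad \rho=\psi(1)=3-2\sqrt2,\qquad \beta:=\frac{z-\rho}{1-\rho z}.
\end{equation}
Theorem \ref{T:conf} gives $\sigma(n_k)\sim3^{-1/2}2^{-3/8}(\pi k)^{-1/4}\epsilon\rho^{-k}$. Fix $0<\vartheta<1$. By Theorem \ref{T:birth}, as $\epsilon\to0$ the probability that a pole has entered the neighborhood $|\beta|\le\vartheta$ of $\omega=1$ by order $N$ is
\[
{\rm erfc}\left(\frac{2^{3+\alpha}\rho\,|\sin\pi\alpha|}{\vartheta\,\sigma(n_{2N})}\right)+o(1).
\]
This pole settles at $1+2^{1/4}N^{-1/2}u$, where $u$ has the standard Cauchy law. Further poles follow at intervals of about $\log N_*/(2\log(1/\rho))$ orders. Meanwhile the error for $|\omega|>1$ goes on decreasing like $|z|^{2N}$. Each settled pole costs only a factor $\beta^{-2}$.

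Degenerate minima occur in equally simple examples. For $((1+\omega)/(1-\omega/3))^\alpha$ the minimum at $\omega=1$ is quartic, and $k^{-1/4}$ becomes $k^{-1/8}$.

\section{Pad\'e Approximants and Green Functions}

\subsection{Pad\'e Pairs}

For Pad\'e approximants we use the variable $x=1/\omega$, and regard $f$ and $\N$ as series in $1/x$. Let $\Pol_N$ be the polynomials of degree at most $N$, and let $[\,\cdot\,]_+$ denote the polynomial part of a series. A \emph{Pad\'e pair} of order $N$ for $f$ consists of $Q,P\in\Pol_N$ with $Q\not\equiv0$ and $Qf-P=O(x^{-N-1})$. Then $[N,N]_f=P/Q$.

If $(Q,P)$ and $(Q_0,P_0)$ are pairs of order $N$ for $f+\N$ and for $f$, the two sides of
\begin{equation}\label{diff}
PQ_0-QP_0=[QQ_0\N]_+
\end{equation}
are polynomials that differ by $O(1/x)$, so they are equal. If the law of the $r_l$ has no atoms, the Hankel determinants of $f_\epsilon$ are almost surely nonzero. Then $Q$ has degree $N$ and is prime to $P$, so its zeros are the poles of the approximant.

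\subsection{Functions of Szeg\H o Type}\label{S:szego}

Let $\mathcal C$ be a finite union of arcs in $|x|\le1$ that meets $|x|=1$ in a finite nonempty set. Assume that its complement $\D$ in the sphere is connected. Let $g$ be the Green function of $\D$ with pole at infinity, extended by zero, and let $\Phi=e^{g+i\tilde g}$ and $\psi=1/\Phi$. Thus
\[
\gamma:=\max_{|x|=1}g=\log(1/\rho).
\]
If $\D$ is multiply connected, functions containing powers of $\Phi$ are considered on its universal cover. Their moduli are single valued.

\begin{Definition}
A function $f$ analytic in $\D$ is of \emph{Szeg\H o type} if there is an infinite set of \emph{good} indices $n$, with bounded gaps, with the following property. There are Pad\'e pairs $(Q_1,P_1)$ of order $n$ and $(Q_2,P_2)$ of order $n-1$ such that, with $R_i=Q_if-P_i$,
\[
Q_1R_2-Q_2R_1=1,\qquad |Q_i|e^{-ng}+|R_i|e^{ng}=O(1)
\]
uniformly in $n$ on compact subsets of $\D$.
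\end{Definition}

Such a function is not rational. Here are the main examples.
\begin{enumerate}
\item Let $f=f_0+\int d\mu(t)/(x-t)$, where $\mu$ is a positive measure on $[-1,0]$ satisfying Szeg\H o's condition. Let $z$ be as in \eqref{onecut}, so that $x=(1-z)^2/(4z)$. By Szeg\H o's theory \cite[Ch.~XII]{Szego}, the orthonormal polynomials $\mathsf p_n$ and their recurrence coefficients $\mathsf a_n$ satisfy
\[
\mathsf p_nz^n\to\mathcal S(z)\neq0,\qquad \mathsf a_n\to\tfrac14,\qquad \int\frac{\mathsf p_n^2\,d\mu}{x-t}\to\frac{4z}{1-z^2}.
\]
Take $Q_1=\mathsf p_n$ and $Q_2=\mathsf a_n\mathsf p_{n-1}$. Since $Q_iR_i=\int Q_i^2d\mu/(x-t)$, every index is good, and
\begin{equation}\label{szego}
(Q_1,Q_2)z^n\to\mathcal S\cdot\Big(1,\frac z4\Big),\qquad
(R_1,R_2)z^{-n}\to\frac{4z}{(1-z^2)\mathcal S}\cdot\Big(1,\frac1{4z}\Big).
\end{equation}
In particular $f-[N,N]_f\sim\mathcal E(z)z^{2N+1}$, where $\mathcal E=4/((1-z^2)\mathcal S^2)$ is the outer function with boundary modulus $2\pi\mu'$. Other intervals follow by an affine change of $x$, and we may replace $f$ by $-f$. For $(1+\omega)^\alpha$ with $0<|\alpha|<1$ we get $\mathcal E=2\sin(\pi\alpha)(1+\omega)^\alpha$.
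\item If $f(\omega)$ is of Szeg\H o type, so is $f(\omega^M)$: substitute $x^M$ in the pairs. This covers the model functions of \cite{CDM}.
\item Aptekarev and Yattselev \cite{AY} treat functions with finitely many algebro-logarithmic branch points in generic position and a nonvanishing jump on Stahl's cut. Their normalized Riemann--Hilbert matrix has rows $(Q_i\Phi^{-n},R_i\Phi^n)$. It is locally bounded once the indices with a nearly degenerate Jacobi inversion problem are removed, and those come in runs of bounded length. So these functions, scaled to have radius of convergence $1$, are of Szeg\H o type. No proof below depends on this example.
\end{enumerate}

\section{Mathematical Theory of the Onset and Growth of Noise}

{\bf Notation.} The $r_l$ are real, independent and identically distributed, without atoms, with mean $0$ and variance $s^2$. The minimum $\rho$ of $|\psi|$ on the unit circle is attained at finitely many points $\omega_j=1/x_j$, because $|\psi|$ is real analytic and nonconstant there. We write
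\[
\log|\psi(\omega_je^{i\theta})|=\log\rho+\nu_j\theta^{2p_j}+O(\theta^{2p_j+1}),\qquad \nu_j>0,\qquad p=\max_jp_j .
\]

\subsection{Conformal Maps}

Let $\varphi(0)=0$ and $\rho=\min\{|z|:|\varphi(z)|=1\}$. Assume that $\varphi$ is analytic and injective near $|z|\le\rho$, with inverse $\psi$, and that $|\varphi|$ is not constant on $|z|=\rho$. This holds for the conformal and uniformizing maps of \cite{CDM}.

\begin{theorem}\label{T:conf}
As $k\to\infty$, $n_k/\sigma(n_k)$ is asymptotically Gaussian, and
\[
\sigma(n_k)\sim A\,\epsilon\,k^{-\frac1{4p}}\rho^{-k},\qquad
A^2=\frac{s^2\,\Gamma(1+\frac1{2p})}{\pi\rho^2}\sum_{j:\,p_j=p}|\psi'(\omega_j)|^2(2\nu_j)^{-\frac1{2p}} .
\]
\end{theorem}

\begin{proof}
We have $n_k=\epsilon\sum_lr_l[z^k]\varphi^l$. For $|\omega|=1$,
\[
\Pi_k(\omega):=\sum_l\omega^{-l}[z^k]\varphi^l=\frac1{2\pi i}\oint\frac{\omega}{\omega-\varphi(z)}\frac{dz}{z^{k+1}},
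\]
with the integral over a small circle. Choose $\rho<\rho_1<\rho_2<\rho_3$ within the range of injectivity. If $\omega\in\varphi(\{|z|\le\rho_2\})$, move the contour to $|z|=\rho_3$, which gives $\Pi_k=\omega\psi'\psi^{-k-1}+O(\rho_3^{-k})$. Otherwise move it to $|z|=\rho_1$, which gives $\Pi_k=O(\rho_1^{-k})$.

By Parseval's identity, $\sigma^2(n_k)=\epsilon^2s^2\int|\Pi_k|^2d\theta/2\pi$, and Laplace's method gives the formula. Laplace's method also gives $\|\Pi_k\|_{L^1}=o(\|\Pi_k\|_{L^2})$. Since the $L^1$ norm bounds each coefficient, Lindeberg's condition holds.
\end{proof}

\begin{Note}
For a single nondegenerate minimum, the constant printed in \cite[Theorem 4.6]{CDM} equals $2^{5/4}\pi\rho$ times $A$. The separate one-cut computation in \cite[Section 3.2]{CDM} agrees with our value.
\end{Note}

\subsection{The Noise Near a Minimum}

Let $f$ be of Szeg\H o type. Fix $\gamma'\in(\gamma/2,\gamma)$, as close to $\gamma$ as we wish. Fix disjoint closed disks $U_j\subset\{g>\gamma'\}$ centered at the $x_j$, and closed arcs $J_j$ of the unit circle centered at $x_j$ and interior to $U_j$. Put
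\[
\delta_j=(8\nu_jN)^{-\frac1{2p_j}},\qquad \eta_j=\epsilon\rho^{-2N}\delta_j^{1/2},\qquad \sigma_N=\epsilon\rho^{-2N}N^{-\frac1{4p}}\asymp\max_j\eta_j .
\]
Extend the noise to a two-sided independent sequence, let $w(t)=\sum_{|l|\le2N^2}r_lt^{-l}$, and with $t=e^{i\theta}$ define
\[
\Lambda_j(h)=\epsilon\int_{J_j}h\,\Phi^{2N}w\,\frac{d\theta}{2\pi},\qquad
\xi_{j,k}=\frac{\Lambda_j\big((t/x_j-1)^k\big)}{\eta_j\delta_j^k}.
\]
When $j$ is fixed we drop it, and write $h=\sum h_k(t/x_j-1)^k$. Let $H_m=\det(\xi_{k+i})_{0\le k,i<m}$, with $H_0=1$. Let $\pi_m(u)$ be the monic polynomial of degree $m$ orthogonal to $1,\dots,u^{m-1}$ for the functional $u^k\mapsto\xi_k$. This functional takes the value $H_{m+1}/H_m$ on $u^m\pi_m$. Finally fix a large integer $K$, and set
\[
C_N=\sum_j\sum_{k<K+4p}|\xi_{j,k}|+N^{-2}\sum_{|l|\le2N^2}|r_l| .
\]

\begin{lemma}\label{L:noise}
\begin{enumerate}
\item $\E C_N$ is bounded. For each $j$, every limit law of $(\xi_k)$ as $N\to\infty$ is Gaussian, with
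\begin{equation}\label{cov}
\E\,\xi_k\bar\xi_l=\frac{s^2}{2\pi}\int_{\mathbb R}(iv)^k(-iv)^le^{-v^{2p_j}/2}\,dv ,
\end{equation}
and under it $H_m\ne0$ almost surely.
\item If $h$ is analytic with $|h|\le1$ on $U_j$, and $K'\le K$, then
\[
\Lambda_j(h)=\eta\sum_{k<K'}h_k\delta^k\xi_k+O(C_N\eta\delta^{K'}).
\]
\item There is $c>0$ such that, if $S\in\Pol_{2N}$, $|S|\le e^{2N\max(g,\gamma/2)}$ and $g(x)\le\gamma'$, then
\[
[S\N]_+(x)=\sum_j\Lambda_j\Big(\frac{t\,S\Phi^{-2N}}{t-x}\Big)+O(C_N\sigma_Ne^{-cN}).
\]
Consequently the supremum $Y_N$ of $|[S\N]_+(x)|$ over these $S$ and $x$ is $O(C_N\sigma_N)$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. We have $\xi_k=\sum_{|l|\le2N^2}r_l\hat F_k(l)$, where
\[
F_k=\delta^{-k-1/2}(t/x_j-1)^k(\rho\Phi)^{2N}{\bf 1}_{J_j}.
\]
The substitution $\theta=\arg x_j+\delta v$ shows that $s^2\int F_k\bar F_l\,d\theta/2\pi$ tends to \eqref{cov}. It also shows that $F_k$ has $L^1$ norm $O(\delta^{1/2})$ and total variation $O(N\delta^{1/2})$. Hence the Fourier coefficients with $|l|>2N^2$ have $\ell^2$ norm $O(\delta^{1/2})$, and Lindeberg's condition holds.

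The matrix \eqref{cov} is positive definite. So the support of a limit law is a real subspace that lies in no complex hyperplane. A nonzero holomorphic polynomial such as $H_m$ cannot vanish identically on it.

2. Expand $h$ to order $K+4p$. The remainder contributes $O(\eta\delta^{K+4p}\max|w|)=O(C_N\eta\delta^K)$. Each term with $k\ge K'$ is $O(C_N\eta\delta^{K'})$.

3. Checking on monomials gives
\[
[S\N]_+(x)=\epsilon\int_{|t|=1}\frac{tS(t)-xS(x)}{t-x}\,w(t)\,\frac{d\theta}{2\pi}.
\]
Off the arcs $J_j$ the quotient is $O(e^{2N\gamma''})$ for some $\gamma''<\gamma$; use Cauchy's estimate when $t$ is near $x$. On the arcs, $xS(x)/(t-x)$ obeys the same bound.
\end{proof}

Call a sequence of realizations with $N\to\infty$ \emph{regular} if $C_N$ and the numbers $1/H_m$, for $2m\le K$ and all $j$, stay bounded. By part 1, suitable bounds hold with probability as close to $1$ as we please. To prove a limit statement in probability, it therefore suffices to show that every regular sequence has a subsequence along which it holds.

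\subsection{The Breakdown Order}

Let $(Q,P)$ be a Pad\'e pair of order $N$ for $f_\epsilon$, and let $R=Qf-P$. Normalize it by $\max_{g=\gamma/2}|Q|e^{-Ng}=1$, so that $|Q|\le e^{N\max(g,\gamma/2)}$ everywhere. For a good index $n$ with $n-N$ bounded, put
\[
a=Q\Phi^{-N},\qquad b=R\Phi^N,\qquad A_i=Q_i\Phi^{-N},\qquad B_i=R_i\Phi^N .
\]
The $A_i$ and $B_i$ are locally bounded in $\D\setminus\{\infty\}$, and $A_1B_2-A_2B_1=1$. We always pass to subsequences along which $n-N$ is constant and these functions converge. Limits carry the superscript $\infty$.

The polynomials $W_i=PQ_i-QP_i=aB_i-bA_i$ determine the pair:
\begin{equation}\label{recon}
a=W_2A_1-W_1A_2,\qquad b=W_2B_1-W_1B_2 .
\end{equation}
Since $R+Q\N=O(x^{-N-1})$, for $n\le N$ we have
\begin{equation}\label{W}
W_i=[QR_i]_++[QQ_i\N]_+ .
\end{equation}
The first term has degree at most $N-n$, and its coefficients are bounded by Cauchy's estimate on a large circle.

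\begin{lemma}\label{L:comp}
Let $N\to\infty$, with $W_1,W_2$ bounded on $\{g\le\gamma'\}$. Along a subsequence, $a\to a^\infty\not\equiv0$ locally uniformly in $\D$. If the $W_i$ converge there to rational functions, then $b$ converges in $\{0<g<\gamma'\}$ to a function $b^\infty\not\equiv0$ that is meromorphic in $\D$.
\end{lemma}

\begin{proof}
By \eqref{recon} and the bound $|a|\le1$ on $\{g\ge\gamma/2\}$, the functions $a$ form a normal family. The normalization makes every limit nonzero. The convergence of $b$ also follows from \eqref{recon}.

Suppose that $b^\infty\equiv0$. Use a second good index $n'>N$, and mark its quantities by primes. The polynomials $W_i'$ converge to $a^\infty B_i'^\infty$ in $\{0<g<\gamma'\}$, hence converge throughout $\{g<\gamma'\}$ by the maximum principle. So $a^\infty B_i'^\infty$ extends to an entire function. It is $O(x^{N-n'})$ at infinity, so it is zero for $i=1,2$. This contradicts $A_1'B_2'-A_2'B_1'=1$.
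\end{proof}

\begin{proposition}\label{P:limit}
Take a regular sequence, with $n\le N$. Suppose there are integers $0\le m_j<K/2$ such that $\eta_j\delta_j^{2m_j}$ is bounded, and $\eta_j\delta_j^{2m_j-2}\to\infty$ if $m_j\ge1$. Then along a subsequence
\[
[QQ_i\N]_+\to\sum_j\ell_j\Big(\frac{tA_i^\infty(t)}{t-x}\Big)\quad\text{on }\{g\le\gamma'\},\qquad \ell_j(h)=\sum_{k\le m_j}\ell_{j,k}h_k ,
\]
so both conclusions of Lemma \ref{L:comp} hold. For each $j$, with $m=m_j$, the function $a^\infty$ vanishes at $x_j$ to order at least $m$, and
\begin{equation}\label{top}
\ell_{j,m}=a_m^\infty\,\lim\eta\delta^{2m}H_{m+1}/H_m .
\end{equation}
If $\eta\delta^{2m-1}\to\infty$, then $\delta^{-m}a(x_j(1+\delta u))=a_m^\infty\pi_m(u)+o(1)$, locally uniformly in $u$.
\end{proposition}

\begin{proof}
Put $L_{j,k}=\Lambda_j(a\cdot(t/x_j-1)^k)$, and let $Z$ be the largest of $1$ and the $|L_{j,k}|$ with $k<m_j$. Fix $j$. By Lemma \ref{L:noise}(2), for $k\le m$,
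\[
\frac{L_k}{\eta\delta^k}=\sum_{i\le m}\xi_{k+i}\,a_i\delta^i+O(\delta^{m+1}).
\]
The equations with $k<m$ have determinant $H_m$. Solving them gives
\begin{equation}\label{local}
a_i\delta^i=a_m\delta^m\,[u^i]\pi_m+O\Big(\delta^{m+1}+\frac Z{\eta\delta^{m-1}}\Big),\qquad i<m .
\end{equation}
Insert this in the equation with $k=m$, and in Lemma \ref{L:noise}(2) with $K'=2m+1$. For $h$ bounded on $U_j$ we obtain
\begin{equation}\label{func}
L_m=\eta\delta^{2m}a_m\frac{H_{m+1}}{H_m}+O(Z\delta),\qquad
\Lambda_j(ah)=\sum_{k\le m}L_kh_k+O(Z\delta).
\end{equation}

We claim that $Z$ is bounded. Otherwise let $Z\to\infty$. By \eqref{func}, the functionals $\Lambda_j(a\,\cdot)/Z$ converge along a subsequence to functionals $\hat\ell_j$ involving only the $h_k$ with $k<m_j$, and these are not all zero. By \eqref{W} and Lemma \ref{L:noise}(3),
\[
W_i/Z\to\hat W_i=\sum_j\hat\ell_j\big(tA_i^\infty/(t-x)\big).
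\]
Hence $b/Z\to\hat b=\hat W_2B_1^\infty-\hat W_1B_2^\infty$, which is meromorphic in $\D$ and is $O(x^{N-n})$ at infinity.

Repeat this with a good index $n'<n-\sum m_j$. We get rational functions $\hat W_i'$ with at most $\sum m_j$ poles. Since $a/Z\to0$ on $\{g\ge\gamma/2\}$, they satisfy $\hat W_i'=-\hat bA_i'^\infty$, which is $O(x^{n'-n})$ at infinity. They thus have more zeros than poles, and so vanish identically. But $A_1'^\infty$ and $A_2'^\infty$ have no common zero, so this forces every $\hat\ell_j$ to vanish. This contradiction proves the claim.

With $Z$ bounded, \eqref{func} gives the convergence and \eqref{top}. Formula \eqref{local} gives $a_i=O(\delta+1/(\eta\delta^{2m-2}))\to0$ for $i<m$, and it also gives the last assertion.
\end{proof}

\begin{Definition}
Fix a closed disk $V\subset\D$ outside the circle of convergence, that is, in $|x|<1$. We take $\gamma'>\max_Vg$. The \emph{error ratio} and the \emph{discrepancy} are
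\[
E_N=\frac{f-[N,N]_{f_\epsilon}}{f-[N,N]_f},\qquad \Delta_N=\int_V\min(1,|E_N-1|)\,dA .
\]
\end{Definition}

\begin{theorem}\label{T:break}
Let $f$ be of Szeg\H o type, let $\epsilon\to0$, and let $N=N(\epsilon)\ge1$.
\begin{enumerate}
\item $\max_{1\le k\le N}\Delta_k\to0$ in probability if and only if $N-N_*\to-\infty$, with $N_*$ as in \eqref{Nstar}.
\end{enumerate}
Suppose next that $N\to\infty$ and $N\le N_*+O(\log N_*)$.
\begin{enumerate}
\setcounter{enumi}{1}
\item The error keeps its noise-free size. For each $\tau>0$ there is $C$ such that, for small $\epsilon$ and with probability at least $1-\tau$, we have $1/C\le|E_N|\le C$ outside a subset of $V$ of area $\tau$.
\item Let $m\ge1$. If $\eta_j\delta_j^{2m-2}\to\infty$, then with probability tending to $1$ any given neighborhood of $x_j$ contains at least $m$ poles. Suppose that $\eta_j\delta_j^{2m-1}\to\infty$ and $\eta_j\delta_j^{2m}=O(1)$. Then, on the event that $U_j$ contains only $m$ poles, these are $x_j(1+\delta_j(u_i+o(1)))$ in probability, where the $u_i$ are the zeros of $\pi_m$.
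\end{enumerate}
\end{theorem}

\begin{proof}
1. The condition $N-N_*\to-\infty$ is equivalent to $\sigma_N\to0$. Assume that it holds. Since $\sum_{k\le N}\E Y_k=O(\sigma_N)$, we have $\max_{k\le N}Y_k\to0$ in probability. So it suffices to show that $\Delta_k\to0$ along any sequence of orders and realizations with $Y_k\to0$.

Let $(Q_0,P_0)$ be a normalized pair of order $k$ for $f$, and let $b_0$ be its normalized remainder. By \eqref{diff},
\begin{equation}\label{ratio}
E_k-1=-\frac{[QQ_0\N]_+}{a\,b_0},
\end{equation}
and the numerator is at most $Y_k$ in modulus. If $k\to\infty$, apply Lemma \ref{L:comp} to $a$, and apply it with $\epsilon=0$ to $b_0$. It shows that $ab_0$ has, along a subsequence, a limit that is not identically zero on $V$. If $k$ stays fixed the same is true by compactness in $\Pol_k$, because $f$ is not rational. Hence $\Delta_k\to0$.

Conversely, suppose that $\sigma_N$ stays away from $0$ along a sequence $\epsilon\to0$. For a small fixed $y>0$, choose a good index $n\le N$ with $\sigma_n\asymp y$. Choose $j$ with $p_j=p$. Since $A_1B_2-A_2B_1=1$, there is an $i$ with $|Q_i(x_j)|\rho^n\ge c$, where $c>0$ is independent of $y$.

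Work at the order $k$ of the pair $(Q_i,P_i)$, which is $n$ or $n-1$. Then $W_i=[QQ_i\N]_+$, while $W_{3-i}-[QQ_{3-i}\N]_+$ is a constant. So \eqref{recon} gives, for some constant $c'$,
\begin{equation}\label{pert}
a=c'A_i+O(Y_n)
\end{equation}
on $\{g=\gamma/2\}$. By the maximum principle this holds on $\{g\ge\gamma/2\}$. When $Y_n$ is small, the normalization bounds $|c'|$ below.

Thus, if $y$ is small, then with probability at least $1/2$ the number $C_k$ is bounded, and $|a(x_j)A_i(x_j)|$ and $|\xi_{j,0}|$ are bounded below. On this event Lemma \ref{L:noise} gives
\[
W_i=\sum_l\eta_l\,\xi_{l,0}\,a(x_l)A_i(x_l)\frac{x_l}{x_l-x}+o(1).
\]
Every limit of this is a rational function with a pole at $x_j$. Since $E_k-1=-W_i/(aB_i)$ and $aB_i$ is bounded on $V$, $\Delta_k$ does not tend to $0$ in probability.

2. Now $\sigma_N$ is at most a power of $N$. If $K$ is large, every regular sequence therefore has a subsequence to which Proposition \ref{P:limit} applies. Along it $E_N=(b/a)/(b_0/a_0)$ converges, off a finite subset of $V$, to a meromorphic function that is not identically zero. This proves the claim.

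3. In the first case $m_j\ge m$, and Hurwitz's theorem gives the poles. In the second case $m_j=m$. If $U_j$ contains only $m$ poles then $a_m^\infty\ne0$, and the last assertion of the proposition locates them.
\end{proof}

\subsection{The Birth of Spurious Poles for One Cut}

Let $f$ or $-f$ be as in Example 1 of Section \ref{S:szego}, with $f-[N,N]_f\sim\mathcal E(z)z^{2N+1}$. There is one minimum, $x_1=1$. It has $p=1$ and $\nu_1=1/(8\sqrt2)$, so $\delta=2^{1/4}N^{-1/2}$. Put
\[
X_m=-\frac{\eta\,\delta^{2m}}{8^{2m+1}\rho\,\mathcal E(\rho)}\,\frac{H_{m+1}}{H_m}.
\]
Let $G$ be the real centered Gaussian process with covariance $e^{-(y-y')^2/2}$, and let $\mathcal H_m=\det(G^{(k+i)}(0))_{0\le k,i<m}$.

\begin{theorem}\label{T:birth}
Let $\epsilon\to0$. In parts 1 and 2, let $N\to\infty$ with $\eta\delta^{2m}=O(1)$, and with $\eta\delta^{2m-2}\to\infty$ if $m\ge1$.
\begin{enumerate}
\item With $\beta$ as in \eqref{onecut}, the chordal distance between
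\[
E_N\qquad\text{and}\qquad\beta^{-2m}\,\frac{1+X_m/\beta}{1+X_m\beta}
\]
tends to $0$ in probability, uniformly on compact subsets of $\rho<|z|<1$.
\item If $\eta\delta^{2m-1}\to\infty$, the $m$ poles nearest to $x=1$ are $1+\delta u_i$, where the $u_i$ converge jointly in law to the zeros of the orthogonal polynomial of degree $m$ for the moments $G^{(k)}(0)$.
\item Fix $0<\vartheta<1$. Let $N_m$ be the first order at which there are more than $m$ poles in $|\beta|\le\vartheta$. For fixed $M$, the joint distribution function of $N_0,\dots,N_M$ differs by $o(1)$ from that of
\[
\left\lceil\frac1{2\gamma}\log\frac{(2\pi)^{1/4}\,8^{2m+1}\rho\,|\mathcal E(\rho)|\,|\mathcal H_m|}{\vartheta\,s\,\epsilon\,(2^{1/4}N_*^{-1/2})^{2m+1/2}\,|\mathcal H_{m+1}|}\right\rceil,\qquad m=0,\dots,M .
\]
\end{enumerate}
\end{theorem}

\begin{proof}
Changing the signs of both $f$ and $\N$ does not change $X_m$, so we may assume that $f$ is as in Example 1.

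1. Apply Proposition \ref{P:limit} with $n=N$. The limits $W_i^\infty$ are rational in $x$, and their only pole is at $x=1$, of order at most $m+1$. Also $W_1^\infty$ vanishes at infinity. Put $h(z)=W_2^\infty-zW_1^\infty/4$. Since $x$ is invariant under $z\mapsto1/z$, formulas \eqref{szego} and \eqref{recon} give
\[
a^\infty=\mathcal S\,h(z),\qquad b^\infty=\frac{4z\,h(1/z)}{(1-z^2)\mathcal S},\qquad W_1^\infty=\frac{4z}{1-z^2}\big(h(z)-h(1/z)\big).
\]
The rational function $h$ is finite at $0$ and $\infty$, and vanishes at $\rho$ to order at least $m$. Its only pole is at $1/\rho$, of order at most $m+1$. Hence $h=\beta^m(c_0+c_1\beta)$.

At $x=1$ we have $d\beta/dx=-1/8$ and $4z/(1-z^2)=1/\sqrt2$. Compare the coefficients of $(x-1)^{-m-1}$ in the two expressions for $W_1^\infty$. Using \eqref{top} and $a_m^\infty=(-8)^{-m}\mathcal S(\rho)c_0$, we get
\[
\frac{(-8)^{m+1}c_1}{\sqrt2}=(-8)^{-m}\,\mathcal S(\rho)^2\,c_0\,\lim\eta\delta^{2m}\frac{H_{m+1}}{H_m}.
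\]
Since $\sqrt2\,\mathcal S(\rho)^2=1/(\rho\mathcal E(\rho))$, this says that $c_1=c_0X$ with $X=\lim X_m$. As $a^\infty\not\equiv0$, we have $c_0\neq0$, and
\begin{equation}\label{ainf}
a^\infty=c_0\,\mathcal S\,\beta^m(1+X\beta).
\end{equation}
Thus $E_N\to h(1/z)/h(z)$, which is the stated function because $\beta(1/z)=1/\beta(z)$. The convergence is chordally uniform because $h(z)$ and $h(1/z)$ have no common zero in $\rho<|z|<1$.

2. By \eqref{ainf}, exactly $m$ poles tend to $1$, and Proposition \ref{P:limit} locates them. The $\xi_k$ are real by conjugation symmetry. So \eqref{cov} shows that they converge jointly in law to $s(2\pi)^{-1/4}G^{(k)}(0)$.

3. Every index is good. Hence \eqref{pert} holds with $i=1$ and $n=N$, on $\{g\ge\gamma_0\}$ for any fixed $\gamma_0>0$. On $|\beta|\le\vartheta$ the functions $A_1=\mathsf p_Nz^N$ are bounded below, uniformly in $N\ge1$. Since $\sum_{N\le N_*-B}\E Y_N=O(\rho^{2B})$, the probability of a pole there at some order $N\le N_*-B$ is $O(\rho^{2B})$.

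Now consider the orders $N_*-B\le N\le N_*+C\log N_*$. Between two of them, $\xi_k$ changes by $O(N_*^{-1/4})$ in mean square norm. Indeed, the function $F_k$ of Lemma \ref{L:noise} changes by $O(\delta\log N_*)$ in $L^2$, and its Fourier tail is $O(\delta^{1/2})$. By a union bound, each $\xi_k$ is constant on this whole range up to $o(1)$ in probability. In particular the bounds that define regularity hold for all these orders at once.

Along a regular sequence as in part 1, $|X_k|\to\infty$ for $k<m$ and $X_k\to0$ for $k>m$. By \eqref{ainf}, the number of poles in $|\beta|\le\vartheta$ is then the number of $k$ with $|X_k|>1/\vartheta$, unless $|X_m|\to1/\vartheta$.

Each $\log|X_k|$ increases by $2\gamma+o(1)$ per order. The law of $\mathcal H_{k+1}/\mathcal H_k$ is continuous, since this ratio is $G^{(2k)}(0)$ plus a function of the lower derivatives. So the probability that $|X_k|$ comes within $\tau$ of $1/\vartheta$ at some order tends to $0$ as $\epsilon\to0$ and then $\tau\to0$. Therefore $N_m$ is, with probability tending to $1$, the first order in the range with $|X_m|>1/\vartheta$, up to an event whose probability tends to $0$ as $B\to\infty$. Solving this inequality for $N$ gives the formula. Convergence to a law with continuous marginals is uniform on distribution functions, which justifies taking integer parts.
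\end{proof}

The laws in Section 2 are the case $m=0$ of part 3 and the case $m=1$ of part 2. For the latter, $G'(0)/G(0)$ is a Cauchy variable.

\subsection{All Orders and All Series}

From now on the $r_l$ are uniform on $[-1,1]$, as in \cite{CDM}. In this subsection $f$ is any formal series. Fix $N\ge1$, $\epsilon>0$ and a point $x$ with $|x|\le1$. Let $\|q\|$ be the Euclidean norm of the coefficients of $q$. For $q\in\Pol_N$ let $Tq=(\sum_iq_if_{k+i+1})_{0\le k<N}$, so that the Pad\'e denominators form the kernel of $T$. Define
\[
\kappa=\min\big\{\epsilon\|q\|^2+\epsilon^{-1}\|Tq\|^2:\ q\in\Pol_N,\ q(x)=1\big\}.
\]

\begin{theorem}\label{T:all}
There is an absolute constant $C$ with the following property. Let $0<\tau<1$ and $M=(2N/\tau)^C$. Let $\mathcal R=[N,N]_{f_\epsilon}(x)$, let $Q$ be the denominator normalized by $Q(x)=1$, and let $\mathcal R'$ be an independent copy of $\mathcal R$. For any fixed $y\in\mathbb C$, with probability at least $1-\tau$,
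\[
\kappa/M\le\epsilon\|Q\|^2\le M\kappa,\qquad |\mathcal R-\mathcal R'|\le M\kappa,\qquad |\mathcal R-y|\ge\kappa/M .
\]
\end{theorem}

So the noisy approximant is scattered over a region of size $\kappa$, and over no smaller one, up to powers of $N$. The proof rests on the stability of polynomials under small complex shifts.

\begin{lemma}\label{L:stab}
Let $F\not\equiv0$ be a polynomial in $n$ variables, of degree at most $d$ in each, and let $r$ be uniform on $[-1,1]^n$. With probability at least $1-8nd\sqrt\varrho$, we have $|F(r+v)/F(r)-1|\le\frac12$ for all $v\in\mathbb C^n$ with $\max|v_l|\le\varrho$.
\end{lemma}

\begin{proof}
Let $u_k(r)$ be the maximum of $\log|F|$ when the first $k$ variables are shifted by at most $6\varrho$. As a function of $r_{k+1}$, it is subharmonic and at most $d\log|r_{k+1}|+O(1)$ at infinity. So it is a constant plus the logarithmic potential of a measure $\nu$ of mass at most $d$. Using $\log(1+y)\le\sqrt y$,
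\[
u_{k+1}-u_k\le\int\log\Big(1+\frac{6\varrho}{|r_{k+1}-\zeta|}\Big)d\nu(\zeta),\qquad \E(u_{k+1}-u_k)\le2d\sqrt{6\varrho}.
\]
By Markov's inequality, $u_n-u_0\le\log2$ with the stated probability. Then $|F(r+v)/F(r)-1|\le3$ on the polydisk of radius $6\varrho$, and the Schwarz lemma finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:all}]
Write $\lesssim$ for an inequality up to a factor $(2N/\tau)^C$. We use Lemma \ref{L:stab} three times, with $\varrho$ a small absolute multiple of $\tau^2N^{-4}$. Let $T_\epsilon$ be the matrix $T$ for $f_\epsilon$, so that $\|T_\epsilon-T\|\le2N\epsilon$. The map $v\mapsto T_\epsilon((t-x)v)$ on $\Pol_{N-1}$ has a Hankel matrix $H$. Its entries are $c_{l+2}-xc_{l+1}$, where $c_l=f_l+\epsilon r_l$.

We first bound the least singular value $\sigma$ of $H$. The argument uses Rump's observation \cite{Rump} that a nearest singular matrix can be taken to be Hankel. By Takagi's factorization, $Hv=\sigma\bar v$ for a unit vector $v$. Put
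\[
e_l=\sigma\int_{|t|=1}t^l\,\frac{\overline{v(t)}}{v(t)}\,\frac{d\theta}{2\pi}.
\]
Then $|e_l|\le\sigma$, and $H-(e_{k+i})$ annihilates $v$. Solving a first order recurrence, we can produce this change of $H$ by a complex shift of the $r_l$ of size at most $2N\sigma/\epsilon$. The polynomial $\det H$ is not identically zero, since complex $r$ give every Hankel matrix. Lemma \ref{L:stab} therefore gives $\sigma\ge\epsilon\varrho/(2N)$. In particular $Q(x)\ne0$.

Let $q$ attain $\kappa$, and write $Q=q+(t-x)v$. Then $Hv=-T_\epsilon q$, and $\|T_\epsilon q\|\le(1+2N)\sqrt{\epsilon\kappa}$. Hence $\epsilon\|Q\|^2\lesssim\kappa$. Conversely $\|TQ\|\le2N\epsilon\|Q\|$, so $\kappa\lesssim\epsilon\|Q\|^2$.

The same bounds hold for the independent copy $Q'$. Applying \eqref{diff} to the two noisy series gives $|\mathcal R-\mathcal R'|\lesssim\epsilon\|Q\|\|Q'\|\lesssim\kappa$.

Formula \eqref{diff} also gives $\partial\mathcal R/\partial r_k=\epsilon[x^{-k}Q^2]_+(x)$. So $\epsilon$ times the $k$th coefficient of $Q^2$ equals $\partial_k\mathcal R-x\,\partial_{k+1}\mathcal R$. Since $\|Q\|^2\le\max_{|t|=1}|Q^2|$, we get $\epsilon\|Q\|^2\lesssim\max_k|\partial_k\mathcal R|$.

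Finally, by Cramer's rule $(\mathcal R-y)\det H$ is a polynomial in $r$ of degree at most $N+1$. It is nonzero because $\partial_0\mathcal R=\epsilon$. Apply Lemma \ref{L:stab} to it as well. Then $|\mathcal R-y|$ grows by at most a factor $3$ on the polydisk of radius $\varrho$, and Cauchy's estimate gives $|\partial_k\mathcal R|\le3|\mathcal R-y|/\varrho$. Hence $\kappa\lesssim|\mathcal R-y|$.
\end{proof}

\begin{Note}
If $T$ has full rank and $Q_0(x)\neq0$, then $\kappa/\epsilon\to\|Q_0\|^2/|Q_0(x)|^2$ as $\epsilon\to0$. For one cut this limit is of order $N^{-1/2}|z/\rho|^{2N}$. Up to a power of $N$, that is the amplification found for conformal maps in \cite[Corollary 4.7]{CDM}. Unlike that expression, $\kappa$ remains valid after the breakdown.
\end{Note}

\section{Application to the Extrapolation of Markov Functions}

Let $\mu$ be any positive measure on an interval $I\subset[-1,1]$, and let
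\[
f=f_0+\omega\int\frac{d\mu(t)}{1-t\omega}=f_0+\int\frac{d\mu(t)}{x-t}.
\]
Fix $x$ with $|x|\le1$ and $d={\rm dist}(x,I)>0$. Write $\|q\|_\mu$ for the norm in $L^2(\mu)$. The relevant quantity is the Christoffel function of $\mu$ plus $\epsilon$ times normalized arc length on the unit circle:
\[
\lambda=\lambda_{N,\epsilon}(x)=\min\big\{\|q\|_\mu^2+\epsilon\|q\|^2:\ q\in\Pol_N,\ q(x)=1\big\}.
\]

\subsection{The Error at Every Order}

\begin{theorem}\label{T:markov}
There is an absolute constant $C$ such that, for all $\mu$, $x$, $N\ge1$, $\epsilon>0$ and $0<\tau<1$, with probability at least $1-\tau$,
\[
\Big(\frac{4N}{d\tau}\Big)^{-C}\lambda\ \le\ \big|f(x)-[N,N]_{f_\epsilon}(x)\big|\ \le\ \Big(\frac{4N}{d\tau}\Big)^{C}\lambda .
\]
\end{theorem}

Since $\lambda$ decreases with $N$, going past the breakdown order costs at most a power of $N$.

\begin{proof}
Now $\lesssim$ allows a factor $(4N/d\tau)^C$. We work on the event of Theorem \ref{T:all} with $y=f(x)$. Choose $\zeta$ with $|\zeta|=1$ and $\Re\,\zeta(t-x)\ge d$ on $I$. Let $q$ attain $\lambda$.

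We first show that $\kappa\lesssim\lambda$. Look for $v\in\Pol_{N-1}$ such that $\tilde q=q+(t-x)v$ satisfies
\[
\zeta\int\tilde q\,t^kd\mu=-d\,\epsilon\,v_k,\qquad 0\le k<N .
\]
Multiplying by $\bar v_k$, summing, and taking real parts gives
\[
d\big(\|v\|_\mu^2+\epsilon\|v\|^2\big)\le\|q\|_\mu\|v\|_\mu .
\]
So this square linear system is solvable, and $\epsilon\|v\|^2\le\lambda/d^2$. As $\|T\tilde q\|=d\epsilon\|v\|$, the polynomial $\tilde q$ shows that $\kappa\lesssim\lambda$. Hence $\epsilon\|Q\|^2\lesssim\lambda$.

Next write $Q=q+(t-x)v$, with a new $v$. Then $\|v\|\le N\|Q-q\|$, so $\epsilon\|v\|^2\lesssim\lambda$. From $T_\epsilon Q=0$ we get $|\int Q\bar v\,d\mu|\le2N\epsilon\|Q\|\|v\|\lesssim\lambda$. It follows that $d\|v\|_\mu^2\lesssim\sqrt\lambda\,\|v\|_\mu+\lambda$, and therefore
\begin{equation}\label{Qnorm}
\|Q\|_\mu^2+\epsilon\|Q\|^2\lesssim\lambda .
\end{equation}

For any $S\in\Pol_N$ we have $S(Qf-P)+QS\N=O(1/x)$. Separating the polynomial part gives
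\begin{equation}\label{err}
S(x)\,(f(x)-\mathcal R)=\int\frac{QS}{x-t}\,d\mu-[QS\N]_+(x).
\end{equation}
The last term is $\lesssim\epsilon\|Q\|\|S\|$. Taking $S=Q$ and using \eqref{Qnorm} proves the upper bound.

For the lower bound take $S(t)=\overline{Q(\bar t)}$. It has the same two norms as $Q$, so \eqref{Qnorm} and the definition of $\lambda$ give $|S(x)|\lesssim1$. The integral in \eqref{err} now has modulus at least $d\|Q\|_\mu^2/4$. Thus
\[
\lambda\le\|Q\|_\mu^2+\epsilon\|Q\|^2\lesssim|f(x)-\mathcal R|+\epsilon\|Q\|^2 .
\]
By Theorem \ref{T:all}, the last term is $\lesssim|f(x)-\mathcal R|$.
\end{proof}

The proofs of Theorems \ref{T:all} and \ref{T:markov} are unchanged if the $r_l$ are multiplied by fixed numbers of modulus $1$. So the cut may lie on any line through the origin. This includes $\omega(1+\omega^2)^{-1/9}$.

\subsection{Optimality}

We use the following case of the Ohsawa--Takegoshi theorem \cite{OT}. If $u$ is subharmonic in $\mathbb C$ and $u(x)>-\infty$, there is an entire function $q$ with
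\begin{equation}\label{OT}
q(x)=1,\qquad\int_{\mathbb C}\frac{|q(t)|^2e^{-u(t)}}{(1+|t-x|^2)^2}\,dA\le Ce^{-u(x)},
\end{equation}
where $C$ is absolute.

\begin{Corollary}\label{C:opt}
Suppose that the density of $\mu$ on $I$ is at least a positive multiple of a power of the distance to a finite set. There are $c,C>0$, depending only on $\mu$, with the following property. For all $x$, $N\ge1$ and $\epsilon\le1$ there is a measure $\tilde\mu$ with $\frac12\mu\le\tilde\mu\le\frac32\mu$ such that every estimate of $f(x)$ from the first $2N+1$ noisy coefficients has error at least $cN^{-C}\lambda$, with probability at least $3/8$, for $\mu$ or for $\tilde\mu$.
\end{Corollary}

The two measures have comparable values of $\lambda$. So Theorem \ref{T:markov} shows that Pad\'e attains this bound for both, up to a power of $N$, without being given $\mu$, $I$ or $\epsilon$.

\begin{proof}
We use the standard two-point method (compare \cite{Donoho}). Let
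\[
\Omega=\min_{F\in\Pol_{2N-1}}\Big(\int\Big|\frac1{x-t}-F\Big|\,d\mu+\epsilon\max_k|F_k|\Big).
\]
By the Hahn--Banach theorem there is a function $h$ with $|h|\le1$,
\[
\int\frac{h\,d\mu}{x-t}=\Omega,\qquad\sum_{k<2N}\Big|\int t^kh\,d\mu\Big|\le\epsilon .
\]
One of the measures $\tilde\mu=(1+\frac12\Re h)\mu$ and $\tilde\mu=(1+\frac12\Im h)\mu$ changes $f(x)$ by at least $\Omega/4$. The laws of the data under $\mu$ and $\tilde\mu$ differ by at most $1/4$ in total variation. So for one of them any estimate errs by at least $\Omega/8$ with probability at least $3/8$.

It remains to prove $\lambda\le CN^C\Omega$. Let $F$ attain $\Omega$, and put $S=1-(x-t)F$. Then $S\in\Pol_{2N}$, $S(x)=1$ and $\int|S|\,d\mu\le2\Omega$. By the hypothesis on $\mu$ and Markov's polynomial inequality, $\max_I|S|\le CN^C\Omega$. Also
\[
\tfrac12\mu(I)\le\int\frac{d\mu}{|x-t|}\le\Omega+2N\mu(I)\,\Omega/\epsilon ,
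\]
so $\epsilon\le CN\Omega$. Therefore $\epsilon\max_{|t|=1}|S|\le\epsilon+4N\Omega\le CN\Omega$.

Apply \eqref{OT} with $u=\log|S|$. Convergence of the integral forces $q\in\Pol_N$. By the Bernstein--Walsh inequality, the two bounds on $S$ persist, up to constants, within distance $N^{-2}$ of $I$ and of the unit circle. The mean value inequality on disks of that radius gives $|q|^2\le CN^C\Omega$ on $I$, and $\epsilon|q|^2\le CN^C\Omega$ on the circle. Hence $\lambda\le CN^C\Omega$.
\end{proof}

\begin{Note}
Far beyond the breakdown, Pad\'e overtakes the truncated conformal map. Let $I=[-1,0]$ and $|x|<1$. Let $\mathsf h$ be the harmonic measure of the unit circle in the slit disk, extended by zero to $I$. For $\varrho<1$ and $B\log(1/\varrho)>1$ put $u(t)=\max(\mathsf h(\varrho t),B\log|t|)$, read as $B\log|t|$ for $|t|\ge1/\varrho$. This function is continuous and subharmonic, vanishes on $I$, and is at most $1$ on the circle.

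Applying \eqref{OT} to $u\log(1/\epsilon)$, and then the mean value inequality, gives a polynomial of degree $O(N_*)$ which shows that $\lambda\le\epsilon^{\mathsf h(\varrho x)-o(1)}$. So if $N/N_*\to\infty$ and $\log N=o(N_*)$, the Pad\'e error is at most $\epsilon^{\mathsf h(x)-o(1)}$ with probability tending to $1$. Balancing the truncation error $|z|^k$ of the conformal map against its noise $\epsilon|z/\rho|^k$ gives the exponent $g(x)/\gamma$. This is strictly smaller than $\mathsf h(x)$, by the maximum principle.
\end{Note}

\section{Conclusions}

For functions of Szeg\H o type, Pad\'e approximants first feel the noise when $\epsilon\rho^{-2N}N^{-1/(4p)}$ reaches order one. This is exactly when the conformal coefficient $n_{2N}$ does, so the scaling law of \cite{CDM} holds with a bounded error once the $\log\log$ term is included. After that order the two methods differ. The noise in the conformal map keeps growing geometrically, while Pad\'e absorbs it into new poles, which for one cut are governed by a universal Gaussian process. For the Markov functions of Corollary \ref{C:opt}, this makes the unmodified approximant optimal up to a power of $N$ at every order and noise strength.

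We have not determined the best power of $N$ in Theorems \ref{T:all} and \ref{T:markov}. For general complex branch points and orders beyond $N_*+O(\log N_*)$, our results give the scatter of the approximant and a lower bound for its error, but no upper bound for the error. Extending Theorem \ref{T:markov} to that case remains open.

\end{document}
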